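\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\FF{\mathbb{F}}
\def\wZZ{\widetilde{\mathbb{Z}}}
\def\bone{\mathbf{1}}
\def\cD{\mathcal{D}}
\def\tensor{\otimes}
\def\Hom{\mathrm{Hom}}
\def\Der{\mathrm{Der}}
\def\Tor{\mathrm{Tor}}
\def\Ext{\mathrm{Ext}}
\def\rad{\mathrm{rad}}
\def\coker{\mathrm{coker}}
\def\Hoch{\mathit{Hoch}}
\def\Harr{\mathit{Harr}}
\def\Barr{\mathit{Barr}}
\def\CH{\mathit{CH}}
\def\CB{\mathit{CB}}
\def\oC{\overline{C}}
\def\oCB{\overline{\mathit{CB}}}

\begin{document}

\title[Symmetric cochains and Quillen cohomology]
{Symmetric cochains and the Quillen cohomology of commutative monoids}
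\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrawalla, Khlaif and Miller identified the Quillen cohomology of a
commutative monoid $X$ with the Andr\'e-Quillen cohomology of a graded ring.
We extend their isomorphism to a comparison, in all dimensions, with the
cohomology of the symmetric cochains of Barr and Grillet. For a Beck module
$M$ the comparison is an isomorphism if and only if each prime $p$ acts
bijectively on $M_{px}$ for all $x\neq0$. With $p$-local coefficients it is
always an isomorphism through dimension $2p$, and it can fail in every higher
dimension. The proof rests on a complete calculation of the Harrison and Barr
homology of polynomial rings. We also correct Grillet's conjecture in
dimension 5, and show that no system of symmetry conditions computes Quillen
cohomology through that dimension.
\end{abstract}

\maketitle

The Quillen cohomology $HQ^*_{CM}(X;M)$ of a commutative monoid $X$, with
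coefficients in a Beck module $M$, is defined by a very large simplicial
resolution. Pierre Grillet \cite{grillet-95,grillet-97,grillet-20} showed by
direct calculation that its first four groups can be obtained from functions
of $n$ variables in $X$, subject to symmetry conditions. In \cite{grillet-22}
he proposed conditions for $n=5$ and $n=6$.

Bhavya Agrawalla, Nasief Khlaif and Haynes Miller \cite{akm} moved this
subject into commutative algebra. Their main theorem, which extends a result
of Kurdiani and Pirashvili \cite{kp}, is an isomorphism
\[
HQ^*_{CM}(X;M)=HQ^*(\wZZ X;M)
\]
with the Andr\'e-Quillen cohomology of the $X$-graded monoid ring $\wZZ X$.
They also recognized Grillet's functions as the ``Barr cochains'' of this
ring, that is, the Harrison cochains \cite{harrison} that vanish on divided
powers.

This leaves open the relation between the Andr\'e-Quillen cohomology and the
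Barr cohomology of $\wZZ X$. Over a field of characteristic zero the two
theories agree, after a shift by one \cite{barr,quillen}; see \cite{fleury}
for splittings of the Hochschild complex in odd characteristic. In
characteristic $p$, Michael Barr \cite{barr} found a nonzero Harrison class of
dimension $2p$ on a polynomial algebra, and Sarah Whitehouse \cite{whitehouse}
found a nonzero Barr class of dimension 5 on $\FF_2[x]$. So for arbitrary
coefficients the position reached in \cite[\S9]{akm} is agreement for $n\leq4$,
by Grillet's calculations, and a counterexample for $n=5$.

In this paper we add Barr cohomology to the isomorphism of \cite{akm} as a
third term, in all dimensions. We construct natural maps
\[
\rho^n:HQ^{n-1}_{CM}(X;M)=HQ^{n-1}(\wZZ X;M)\longrightarrow\Barr^n(\wZZ X;M)
\]
whose kernel and cokernel are killed by $\lfloor(n-1)/2\rfloor!$. Our main
result, Theorem \ref{main}, decides for each pair $(X,M)$ how far they are
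isomorphisms: {\em $\rho^1,\ldots,\rho^n$ are all bijective if and only if,
for each prime $p$ and each $x\neq0$, multiplication by $p$ on $M_{px}$ is
injective when $2p+1\leq n$ and surjective when $2p+2\leq n$.}
For $n\leq4$ the condition is empty, and we obtain a new proof of Grillet's
theorems. With $\FF_p$-linear coefficients, the two groups can differ in each
single dimension $n>2p$ (Theorem \ref{sharp}). In particular Grillet's cochains
do not compute Quillen cohomology in dimension 6.

The maps $\rho^n$ and the torsion bound are available for any commutative
algebra that is projective over its ground ring (Theorem \ref{bound}). Thus
Grillet's theorems are cases of a theorem about rings. For these algebras we
also obtain, in every dimension, the factorization
\[
\Hoch_n(A)\to\Harr_n(A)\to\Barr_n(A)\to HQ_{n-1}(A)
\]
which was judged unlikely outside low dimensions in \cite[Remark 8.3]{akm}.

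The source of all this is a natural formula for the Harrison and Barr homology
of a polynomial ring over $\ZZ$ (Theorem \ref{poly}). Above dimension 1,
Harrison homology lives in even dimensions and Barr homology in odd dimensions,
and both are sums of Frobenius twists of cokernels of the Harrison differential.

The formula also settles the search for symmetry conditions beyond dimension 4.
We show that Barr's conditions are the only candidates, so that no system of
symmetry conditions is correct through dimension 5 (Theorem \ref{nogo}). On the
other hand one further identity, which involves the monoid operation, cuts
$HQ^4_{CM}(X;M)$ out of Grillet's fifth group (Theorem \ref{five}).

We use several ideas from elsewhere. The Hochschild complex is free as a
divided power algebra, by a signed form of a theorem of Radford \cite{radford}.
We break it into elementary pieces of the kind introduced by Cartan
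\cite{cartan}. The torsion classes that result are analogues, in dual form, of
the classes $\tau_k,\sigma_k$ found by Cohen, Moore and Neisendorfer
\cite[\S4]{cmn} in free differential Lie algebras. The bound $2p$ occurs in a
related theorem of Andr\'e \cite{andre}, which compares the Andr\'e-Quillen
homology of the residue field of a local ring with the indecomposables of its
Tor algebra.

In \S1 we fix notation for gradings and Frobenius twists, and in \S2 we
describe the Harrison and Barr complexes. \S3 classifies acyclic free divided
power algebras, and \S4 applies the classification to polynomial algebras. The
comparison map is built in \S5 and the main theorem is proved in \S6. The
examples are in \S7. In \S8 we return to Grillet's symmetry conditions.

\section{Gradings and Frobenius twists}

Let $K$ be a commutative ring and $Y$ a commutative monoid, written additively.
We work with $Y$-graded commutative $K$-algebras and their graded modules, as in
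\cite[\S\S2--4]{akm}; the ungraded theory is the case $Y=0$. We call the
$Y$-degree the {\em weight} and the homological degree the {\em dimension}.
Maps preserve weight, and weights introduce no signs. Exactness can be checked
after forgetting the weights.

A {\em polynomial algebra} $K[S]$ is the free algebra on a graded set $S$.
A {\em resolution} of an algebra $A$ is a cofibrant simplicial replacement
$P_\bullet\to A$ with each $P_q$ polynomial. Any two are related by a map
over $A$, and
\[
HQ_q(A)=\pi_q(A\tensor_{P_\bullet}\Omega_{P_\bullet/K})\,,\qquad
HQ^q(A;M)=H^q(\Der_K(P_\bullet,M))\,.
\]
A map of grading monoids $\alpha:Y\to Y'$ gives adjoint functors with
$(\alpha_*A)_{y'}=\bigoplus_{\alpha(y)=y'}A_y$ and
$(\alpha^*M)_y=M_{\alpha(y)}$. The functor $\alpha_*$ preserves tensor products
and resolutions, so all the cochain complexes below are the same for
$(A,\alpha^*M)$ as for $(\alpha_*A,M)$.

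A Beck module over a commutative monoid $X$ amounts to a family of abelian
groups $M_x$ with maps $y_*:M_x\to M_{x+y}$ such that $0_*=1$ and
$y_*z_*=(y+z)_*$. This is the same as a module over the $X$-graded ring
$\wZZ X$, which has a copy of $\ZZ$ in each weight.

\begin{theorem}[{\cite[Theorem 5.2]{akm}}]\label{akm}
For a commutative monoid $X$ and a Beck module $M$ there is a natural
isomorphism $HQ^*_{CM}(X;M)=HQ^*(\wZZ X;M)$.
\end{theorem}

Let $p$ be a prime. The {\em Frobenius twist} $F_pN$ of an $A$-module $N$ is
its extension of scalars along the map $A\to A/p$, $a\mapsto a^p$. If $a$ has
weight $x$ and $\nu\in N$ has weight $y$, then $a\tensor\nu\in F_pN$ has weight
$x+py$. In the other direction, an $A$-module $M$ determines $A$-modules
$\Phi^0_pM$ and $\Phi^1_pM$, with
\[
(\Phi^0_pM)_y=\ker(p:M_{py}\to M_{py})\,,\qquad
(\Phi^1_pM)_y=M_{py}/pM_{py}\,,
\]
on which $a$ acts as $a^p$. Throughout, $\epsilon$ denotes $0$ or $1$.

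\begin{lemma}\label{ext}
If $A$ is torsion free as an abelian group and $N/p$ is projective over $A/p$,
then
\[
\Ext^\epsilon_A(F_pN,M)=\Hom_A(N,\Phi^\epsilon_pM)\,,
\]
naturally in $A$, $N$ and $M$, and the higher Ext groups vanish.
\end{lemma}
\begin{proof}
The module $F_pN$ is projective over $A/p$, and $A/p$ is resolved by
$p:A\to A$. So change of rings identifies $\Ext^i_A(F_pN,M)$ with the group
of $A/p$-linear maps from $F_pN$ to the $i$th cohomology of $p:M\to M$.
\end{proof}

\section{The Harrison and Barr complexes}

By a {\em $\Gamma$-algebra} over a commutative ring $R$ we mean a strictly
graded commutative algebra $C=\bigoplus_{n\geq0}C_n$, with $C_0=R$ and with
divided powers $\gamma_k$ on elements of positive even dimension
\cite[Exp.~7]{cartan}, \cite{gulliksen-levin}. The free $\Gamma$-algebra on a
set of generators is the tensor product of exterior algebras on the odd ones
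and divided power algebras on the even ones. A {\em differential}
$\Gamma$-algebra carries in addition an $R$-linear derivation $d$ of dimension
$-1$ with $d^2=0$, $dC_1=0$ and $d\gamma_k(x)=\gamma_{k-1}(x)\,dx$. We call it
{\em free} if the underlying $\Gamma$-algebra is free.

Let $I\subset C$ be the ideal of elements of positive dimension. Put
$\CH(C)=I/I^2$, and let $T(C)\subset\CH(C)$ be spanned by the $\gamma_k(x)$
with $k\geq2$. This is a subcomplex, concentrated in even dimensions, and we
define $\CB(C)$ by the exact sequence
\begin{equation}\label{ses}
0\to T(C)\to\CH(C)\to\CB(C)\to0\,.
\end{equation}
All three functors carry tensor products to direct sums.

If $C$ is free, its generators form a basis of $\CB(C)$. A map of free
$\Gamma$-algebras that is bijective on $\CB$ is an isomorphism. Indeed it is
onto, by induction on dimension, so it has a section, and the section is onto
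for the same reason.

Modulo $I^2$ the operation $\gamma_p$ is additive, vanishes on products, and
satisfies $\gamma_p(rx)=r^p\gamma_p(x)$ for $r\in R$. Also
$p\gamma_p(x)=x\gamma_{p-1}(x)$. So it induces a natural linear map
$\gamma_p:F_p\CH_{2k}\to T_{2pk}$.

\begin{lemma}\label{T}
If $C$ is free, these maps give an isomorphism
\[
\bigoplus_{p\mid m}F_p\CH_{2m/p}(C)\cong T_{2m}(C)\,.
\]
\end{lemma}
\begin{proof}
We may assume that there is one generator $x$, and that it is even. For
$j\geq2$ the class of $\gamma_j(x)$ spans a copy of $R/g_j$, where $g_j$ is the
greatest common divisor of the $\binom ji$ with $0<i<j$. This is $p$ if $j$ is a
power of a prime $p$, and $1$ otherwise. Finally $\gamma_p(\gamma_{p^k}(x))$
is the product of $\gamma_{p^{k+1}}(x)$ and an integer prime to $p$.
\end{proof}

For a $K$-module $V$, the signed shuffle product makes
$\oC(V)=\bigoplus_nV^{\tensor n}$ a $\Gamma$-algebra, naturally in $V$. Write
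$\oCB(V)=\CB(\oC(V))$. The Hochschild complex of a commutative $K$-algebra $A$
is a differential $\Gamma$-algebra $C(A)=A\tensor\oC(A)$ over $A$
(see \cite{bruederle-kunz} and \cite[\S\S6--8]{akm}), with
\begin{multline*}
d[a_1|\cdots|a_n]=a_1[a_2|\cdots|a_n]
+\sum_{i=1}^{n-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]\\
+(-1)^na_n[a_1|\cdots|a_{n-1}]\,.
\end{multline*}
As in \cite{akm}, chains are not normalized. The {\em Harrison} and
{\em Barr complexes} are $\CH(A)=\CH(C(A))$ and
$\CB(A)=\CB(C(A))$. Their homology is written $\Harr_*(A)$ and $\Barr_*(A)$.
Applying $\Hom_A(-,M)$ gives the Harrison and Barr cochains, with coboundary
$\delta$ and cohomology $\Harr^*(A;M)$ and $\Barr^*(A;M)$. We write $Z^n(A;M)$
for the group of Barr $n$-cocycles.

Recall that a nonempty word in a totally ordered alphabet is a {\em Lyndon word}
if it is lexicographically smaller than each of its proper rotations.

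\begin{lemma}\label{lyndon}
Let $V$ be free on a totally ordered alphabet. Then $\oC(V)$ is the free
$\Gamma$-algebra on the Lyndon words together with the words $ll$, for $l$ a
Lyndon word of odd length.
\end{lemma}
\begin{proof}
We may take $K=\ZZ$, so that $\gamma_k(x)=x^k/k!$. Each word $w$ is uniquely a
concatenation of $e_1$ copies of $l_1$, then $e_2$ copies of $l_2$, and so on,
where $l_1>\cdots>l_r$ are Lyndon words. Radford's theorem
(\cite{radford}, \cite[Theorem 6.1]{reutenauer}) says that the unsigned shuffle
product of these $e_1+\cdots+e_r$ factors is $e_1!\cdots e_r!\,w$ plus a sum of
smaller words. So the only shuffles that yield $w$ are those that permute equal
factors as blocks.

Let $\mu_w=\mu_1\cdots\mu_r$, where $\mu_i=\gamma_{e_i}(l_i)$ if $l_i$ has even
length. If $l_i$ has odd length, let $\mu_i$ be $\gamma_f(l_il_i)$ or
$l_i\cdot\gamma_f(l_il_i)$, according as $e_i=2f$ or $2f+1$. The $\mu_w$ are the
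images of the standard basis of the free $\Gamma$-algebra. Every word in $\mu_w$
comes from a shuffle of the Lyndon factors of $w$, so it is at most $w$, and the
coefficient of $w$ may be computed by treating each $l_i$ as one letter of the
same parity. If $a$ is an odd letter and $a^{[n]}$ is the word $a\cdots a$ of
length $n$, then
\[
a\cdot a^{[2f]}=a^{[2f+1]}\,,\qquad a^{[2]}\cdot a^{[2f]}=(f+1)\,a^{[2f+2]}\,.
\]
So that coefficient is $1$. A word has finitely many rearrangements, and it
follows that the $\mu_w$ form a basis.
\end{proof}

Passing to retracts, we see that if $A$ is projective over $K$ then
$\CB_n(A)=A\tensor\oCB_n(A)$ is projective over $A$. In that case
\eqref{ses} gives exact sequences
\begin{multline}\label{harr-barr}
0\to\Barr^{2m}(A;M)\to\Harr^{2m}(A;M)\to\Hom_A(T_{2m},M)\\
\to\Barr^{2m+1}(A;M)\to\Harr^{2m+1}(A;M)\to0\,.
\end{multline}

\section{Acyclic divided power algebras}

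In this section the ground ring is $R=\ZZ_{(p)}$ and weights lie in $\NN$.
A differential $\Gamma$-algebra is {\em of finite type} if it is finitely
generated over $R$ in each dimension and weight, and {\em acyclic} if its
homology vanishes in positive dimensions.

For $n\geq1$ we define a free differential $\Gamma$-algebra $D(n)$, which we
call {\em elementary}. It has generators $x_0$ and $y_0$, of dimensions $n$ and
$n+1$ and of any common weight, with $dy_0=x_0$. If $n$ is odd there are no
others, and $D(n)$ is plainly acyclic. If $n$ is even, put
$x_k=\gamma_p(x_{k-1})$ for $k\geq1$, and adjoin generators $y_k$ and $z_k$ of
dimensions $np^k+1$ and $np^k+2$, with
\[
dy_k=x_k\,,\qquad dz_k=y_{k-1}\gamma_{p-1}(x_{k-1})-py_k\,.
\]
Then $d^2=0$, since $x_{k-1}\gamma_{p-1}(x_{k-1})=px_k$. The reduction of $D(n)$
modulo $p$ is the tensor product over $k\geq0$ of the complexes
\[
\FF_p[x_k]/(x_k^p)\tensor\Lambda(y_k)\tensor\Gamma(z_{k+1})\,,
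\]
each of which is the periodic resolution of $\FF_p$ over a truncated polynomial
algebra. Being of finite type, $D(n)$ is therefore acyclic.

\begin{proposition}\label{elementary}
An acyclic free differential $\Gamma$-algebra $C$ of finite type over
$\ZZ_{(p)}$ is isomorphic to a tensor product of elementary ones.
\end{proposition}
\begin{proof}
We use two remarks. First, if a map $C'\to C$ of free $\Gamma$-algebras is split
injective on $\CB$, then $C$ is obtained from $C'$ by freely adjoining
generators: lift a basis of a complement. Second, a map into an acyclic
differential $\Gamma$-algebra extends over freely adjoined generators. One
takes the generators $w$ in order of dimension; the image of $dw$ is a cycle,
and $w$ is sent to a chain that it bounds.

Let $n$ be the least positive dimension with $C_n\neq0$. Choose a homogeneous
basis $\{x^\alpha\}$ of $C_n$, and homogeneous $y^\alpha$ with
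$dy^\alpha=x^\alpha$. Let $D$ be the tensor product of one copy of $D(n)$ for
each $\alpha$, and $D_0\subset D$ the $\Gamma$-subalgebra generated by the
copies of $x_0$ and $y_0$. Then $D$ is acyclic and of finite type. Our choices
give a map $D_0\to C$. It is split injective on $\CB$, because
$d:\CB_{n+1}(C)\to\CB_n(C)=C_n$ takes the $y^\alpha$ to a basis. By the two
remarks there are maps
\[
f:D\to C\,,\qquad g:C\to D
\]
that restrict to the identity on $D_0$.

We claim that $gf$ is an automorphism. If $n$ is odd then $D=D_0$, so let $n$ be
even. The differential $D_0$-module $D$ is bounded below and free as a graded
module, and $gf$ is a $D_0$-linear quasi-isomorphism. It therefore induces a
quasi-isomorphism of $\FF_p\tensor_{D_0}D$. The formulas for $dy_k$ and $dz_k$
show that this complex has zero differential, so the induced map is bijective.
By Nakayama's lemma and induction on dimension $gf$ is onto, and by finite type
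it is bijective.

Thus $f$ is split injective on $\CB$, and $C$ is obtained from $D$ by freely
adjoining generators. Hence $C''=R\tensor_DC$ is free, on generators of
dimension greater than $n$. Since $D\to R$ is a quasi-isomorphism, so is the
surjection $C\to C''$. Its kernel has no homology, so we can build a section
$C''\to C$ one generator at a time. The resulting map $D\tensor C''\to C$ is
bijective on $\CB$, and so is an isomorphism. Now repeat the argument with
$C''$. The process stabilizes in each dimension.
\end{proof}

\section{Polynomial algebras}

Let $P=K[S]$. Augment $\ZZ[S]$ by sending $S$ to zero, and let
\[
B_S=\ZZ\tensor_{\ZZ[S]}C(\ZZ[S])
\]
be its bar construction. It is a free differential $\Gamma$-algebra over $\ZZ$,
by Lemma \ref{lyndon}.

\begin{lemma}\label{untwist}
$C(P)\cong P\tensor_\ZZ B_S$ as differential $\Gamma$-algebras over $P$.
\end{lemma}
\begin{proof}
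Both sides are the chain complexes of simplicial commutative $P$-algebras, from
which they get their products and divided powers. The algebra
$C_n(P)=P^{\tensor(n+1)}$ is polynomial over $K$ on copies
$v^{(0)},\ldots,v^{(n)}$ of each $v\in S$. So it is polynomial over $P$ on the
differences $v^{(i)}-v^{(0)}$, $1\leq i\leq n$. Faces and degeneracies act on
these differences as they act on the variables of the bar construction.
\end{proof}

This isomorphism depends on the choice of variables. We use it to verify
properties of maps that are defined naturally. Put
\[
W_n=\coker(d:\CH_{n+1}(P)\to\CH_n(P))\,.
\]
For odd $n$ we have $\Hom_P(W_n,N)=Z^n(P;N)$. Let
$\partial:\Barr_{2m+1}(P)\to T_{2m}$ be the connecting map of \eqref{ses}.

\begin{theorem}\label{poly}
Let $K$ be torsion free as an abelian group, $P$ a polynomial $K$-algebra, and
$m\geq1$. Then $\Barr_{2m}(P)=0$ and $\Harr_{2m+1}(P)=0$, and there are natural
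isomorphisms
\[
\gamma:\bigoplus_{p\mid m}F_pW_{2m/p}\to\Harr_{2m}(P)\,,\qquad
\theta:\bigoplus_{p\mid m}F_pW_{2m/p+1}\to\Barr_{2m+1}(P)\,.
\]
The first is induced by the operations $\gamma_p$. The map $\partial$ is
injective, and the components of $\theta$ are determined by
$\partial\theta_p(w)=\gamma_p(dw)$.
\end{theorem}
\begin{proof}
We will show that $\Harr_{2m+1}(P)=0$ and that the sequence
\begin{equation}\label{key}
0\to\bigoplus_{p\mid m}F_pW_{2m/p+1}\xrightarrow{(\gamma_pd)}
T_{2m}\to\Harr_{2m}(P)\to0
\end{equation}
is exact. The statement about $\gamma$ then follows from Lemma \ref{T} and the
right exactness of $F_p$. The rest follows from the homology sequence of
\eqref{ses},
\[
0\to\Harr_{2m+1}\to\Barr_{2m+1}\xrightarrow{\partial}T_{2m}\to\Harr_{2m}
\to\Barr_{2m}\to0\,.
\]

Both assertions make sense for any differential $\Gamma$-algebra, and pass to
tensor products and filtered colimits. So we may assume that $S$ is finite,
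forget the given weights, and give each variable weight $1\in\NN$. We may also
localize at a prime $p$, which kills the summands belonging to other primes.
Now $P$ is flat over $\ZZ$, and $F_p(P\tensor L)=P\tensor L/p$ for any abelian
group $L$. By Lemma \ref{untwist} it is enough to treat
$B=\ZZ_{(p)}\tensor B_S$.

The homology of $B$ is $\Tor^{\ZZ_{(p)}[S]}(\ZZ_{(p)},\ZZ_{(p)})$, the exterior
algebra $\Lambda$ on the cycles $[v]$, $v\in S$. These cycles are among the free
generators of $B$, so $B'=\ZZ_{(p)}\tensor_\Lambda B$ is free, acyclic, and of
finite type. The complex $\CH(B')$ is obtained from $\CH(B)$ by deleting the
$[v]$, which do not occur in any boundary. Our assertions concern dimensions at
least 2, so we may replace $B$ by $B'$. By Proposition \ref{elementary} we may
then replace $B'$ by $D(n)$.

Write $\gamma_p^j$ for the $j$-fold iterate of $\gamma_p$. If $n$ is odd,
$\CH(D(n))$ is the sum of the contractible complex spanned by $x_0,y_0$ and of
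$T$, spanned by the $\gamma_p^j(y_0)$ with $j\geq1$. So the homology is $T$, and
$W$ vanishes in odd dimensions. Both assertions hold.

If $n$ is even, $\CH(D(n))$ is the sum of the free module on $x_0$, the $y_k$
($k\geq0$) and the $z_k$ ($k\geq1$), and of the $\FF_p$-vector space $T$ with
basis
\[
x_k\,,\quad\gamma_p^j(z_k)\qquad(j,k\geq1)\,.
\]
The differential is given by $dy_k=x_k$ and $dz_k=-py_k$. The odd cycles are
spanned by the $py_k$ with $k\geq1$, so they are boundaries. The even homology
has the $\gamma_p^j(z_k)$ as a basis. Finally, the odd part of $F_pW$ has the
$y_k$, $k\geq0$, as a basis, and $\gamma_p(dy_k)=x_{k+1}$. So \eqref{key} is
exact.
\end{proof}

We record what this says about the complex of free abelian groups $G=\CB(B_S)$,
for which $\CB(P)\cong P\tensor G$. Like any such complex, it splits as
\begin{equation}\label{split}
G\cong\bigoplus_{t\geq1}G\langle t\rangle\,,\qquad
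G\langle t\rangle=\bigl(dG_{t+1}\hookrightarrow\ker(d|G_t)\bigr)\,,
\end{equation}
with $G\langle t\rangle$ in dimensions $t+1$ and $t$. The homology of
$G\langle1\rangle$ is free on $S$. By the theorem for $K=\ZZ$, the complex
$G\langle2m\rangle$ is contractible, and for $m\geq1$ the homology of
$G\langle2m+1\rangle$ is killed by $\rad(m)$, the product of the primes
dividing $m$.

\begin{corollary}\label{polycoh}
Let $K$ be any commutative ring, $P$ a polynomial $K$-algebra and $M$ a
$P$-module. Then $\Barr^1(P;M)=\Der_K(P,M)$, $\Barr^2(P;M)=0$, and for $m\geq1$
\[
\Barr^{2m+1+\epsilon}(P;M)=\bigoplus_{p\mid m}Z^{2m/p+1}(P;\Phi^\epsilon_pM)\,,
\]
naturally in $P$ and $M$.
\end{corollary}
\begin{proof}
If $K$ is torsion free then by \eqref{split} the cycles and boundaries of
$\CB(P)$ are free $P$-modules. So there is a natural universal coefficient
sequence
\[
0\to\Ext^1_P(\Barr_{t-1}(P),M)\to\Barr^t(P;M)\to\Hom_P(\Barr_t(P),M)\to0\,.
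\]
The module $\Barr_1(P)=\Omega_{P/K}$ is free, and $W_n/p$ is free over $P/p$ by
Lemma \ref{untwist}. Now apply Theorem \ref{poly} and Lemma \ref{ext}.

In general, fix a surjection $K'\to K$ with $K'$ torsion free. The
$K'$-algebra $K'[S]$ and the $K$-algebra $K[S]$ have the same cochains with
values in a $K[S]$-module, and this gives the formula. It is natural because
every map of polynomial $K$-algebras lifts to $K'$.
\end{proof}

\section{The comparison map}

In this section $A$ is a graded commutative $K$-algebra that is projective over
$K$ in each weight, $M$ is an $A$-module, and $P_\bullet\to A$ is a resolution.
Consider the double complex
\[
\cD^{q,t}=\Hom_{P_q}(\CB_t(P_q),M)=\Hom_K(\oCB_t(P_q),M)\,.
\]

\begin{proposition}\label{ss}
There is a natural first quadrant spectral sequence converging to
$\Barr^{q+t}(A;M)$, with $E_2^{q,0}=E_2^{q,2}=0$, with $E_2^{q,1}=HQ^q(A;M)$,
and, for $m\geq1$, with
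\[
E_2^{q,2m+1+\epsilon}=
\bigoplus_{p\mid m}H^q\bigl(Z^{2m/p+1}(P_\bullet;\Phi_p^\epsilon M)\bigr)\,.
\]
\end{proposition}
\begin{proof}
The map $P_\bullet\to A$ is a weak equivalence of termwise projective simplicial
$K$-modules, hence a simplicial homotopy equivalence. Any functor preserves
these, and $\oCB_t$ depends only on the underlying module. So the cohomology of
$\cD^{\bullet,t}$ is concentrated in $q=0$, where it is the group of Barr
$t$-cochains of $A$. Thus the total cohomology of $\cD$ is $\Barr^*(A;M)$.
The other spectral sequence of $\cD$ has $E_1^{q,t}=\Barr^t(P_q;M)$, and
Corollary \ref{polycoh} applies.
\end{proof}

The bottom row gives an edge homomorphism
\[
\rho^n:HQ^{n-1}(A;M)\to\Barr^n(A;M)\,,
\]
which does not depend on the resolution. Put
\[
\kappa_n=\prod_{1\leq m\leq(n-1)/2}\rad(m)
=\prod_pp^{\lfloor(n-1)/2p\rfloor}\,.
\]
This number divides $\lfloor(n-1)/2\rfloor!$ and has the same prime factors.
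It is $1$ for $n\leq4$.

\begin{theorem}\label{bound}
The kernel and cokernel of $\rho^n$ are killed by $\kappa_n$. So $\rho^n$ is
an isomorphism if $\lfloor(n-1)/2\rfloor!$ acts invertibly on $M$. Its composite
with $\Barr^n(A;M)\to\Harr^n(A;M)$ is an isomorphism if $\lfloor n/2\rfloor!$
acts invertibly on $M$.
\end{theorem}
\begin{proof}
For a polynomial algebra $P$ and $m\geq0$, let $U^m\subset\CB(P)$ consist of the
cycles of dimension $2m+1$ and all chains of higher dimension. Let $V^m$ be the
two-term complex
\[
\CB_{2m+2}(P)/d\,\CB_{2m+3}(P)\xrightarrow{d}\ker(d|\CB_{2m+1}(P))\,.
\]
Both are natural in $P$. Since the even summands in \eqref{split} are
contractible,
\[
U^m\cong\bigoplus_{t\geq2m+1}P\tensor G\langle t\rangle\,,\qquad
V^m\cong P\tensor G\langle2m+1\rangle\,.
\]
So the filtration $\CB(P)=U^0\supset U^1\supset\cdots$ is split, and the natural
maps $U^m/U^{m+1}\to V^m$ are chain homotopy equivalences. So is the map from
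$V^0$ to $\Omega_{P/K}$, placed in dimension 1.

For $m\geq1$, multiplication by $\rad(m)$ on $G\langle2m+1\rangle$ is
null-homotopic, and this gives a null-homotopy $h$ of $\rad(m)$ on $V^m$. If $K$
is torsion free then the differential of $V^m$ is injective, so $h$ is unique
and hence natural in $P$. It is then natural for any $K$, by lifting maps to
$K'$ as in Corollary \ref{polycoh}.

It follows that the total cohomology of $\Hom_{P_\bullet}(U^m/U^{m+1},M)$ is
$HQ^{*-1}(A;M)$ when $m=0$. When $m\geq1$ it is killed by $\rad(m)$ and vanishes
below dimension $2m+1$. So the $n$th total cohomology group $J^n$ of
$\Hom_{P_\bullet}(U^1,M)$ is killed by $\kappa_n$. The exact sequence
\[
J^{n-1}\to HQ^{n-1}(A;M)\xrightarrow{\rho^n}\Barr^n(A;M)\to J^n
\]
proves the first two statements. The last follows from \eqref{harr-barr}, since
$m!$ kills $T_{2m}$.
\end{proof}

The same arguments apply to the double complex $A\tensor_{P_q}\CB_t(P_q)$, and
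give the following homological form.

\begin{corollary}\label{factor}
For $n\geq1$, the natural map $\Hoch_n(A)\to HQ_{n-1}(A)$ factors as
\[
\Hoch_n(A)\to\Harr_n(A)\to\Barr_n(A)\to HQ_{n-1}(A)\,,
\]
and the kernel and cokernel of the last map are killed by $\kappa_n$.
\end{corollary}
\begin{proof}
The natural map is induced by the projections $C(P_q)\to\Omega_{P_q/K}$, with
target in dimension 1. These factor through $\CH(P_q)$ and $\CB(P_q)$. As in
Proposition \ref{ss}, applying $A\tensor_{P_\bullet}-$ to $C(P_\bullet)$,
$\CH(P_\bullet)$ and $\CB(P_\bullet)$ yields double complexes whose total
homology is $\Hoch_*(A)$, $\Harr_*(A)$ and $\Barr_*(A)$. The bound comes from
the filtration by the $U^m$, as before.
\end{proof}

We need three more facts about the spectral sequence. The first describes its
upper rows.

\begin{lemma}\label{rows}
For any $A$-module $N$ we have $H^0(Z^i(P_\bullet;N))=Z^i(A;N)$. If all the
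modules $\Phi^\epsilon_pN$ vanish, then every $\rho^n$ is an isomorphism for
$N$, and
\[
H^q(Z^i(P_\bullet;N))=HQ^{q+i-1}(A;N)\qquad(q\geq1)\,.
\]
\end{lemma}
\begin{proof}
The first statement holds because $H^0$ commutes with kernels. Under the
hypothesis, $\Barr^t(P_q;N)=0$ for $t\geq2$. So the spectral sequence has only
one row, and there are exact sequences of cosimplicial groups
\[
0\to Z^{t-1}(P_\bullet;N)\to\cD^{\bullet,t-1}\to Z^t(P_\bullet;N)\to0\,.
\]
The middle term has no cohomology for $q\geq1$, and
$Z^1(P_\bullet;N)=\Der_K(P_\bullet,N)$.
\end{proof}

The second describes the first failure of $\rho$. For $p=2$ it requires nothing
of $M$.

\begin{proposition}\label{fiveterm}
If $(p-1)!$ acts invertibly on $M$, there is an exact sequence
\begin{multline*}
0\to HQ^{2p}(A;M)\xrightarrow{\rho}\Barr^{2p+1}(A;M)
\xrightarrow{\theta_p^*}Z^3(A;\Phi^0_pM)\\
\to HQ^{2p+1}(A;M)\xrightarrow{\rho}\Barr^{2p+2}(A;M)\,.
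\end{multline*}
Here $\theta_p^*$ pulls a cocycle back to $P_0$ and composes it with $\theta_p$.
\end{proposition}
\begin{proof}
The rows $2\leq t\leq2p$ vanish, and $E_2^{0,2p+1}=Z^3(A;\Phi^0_pM)$.
\end{proof}

The third supplies Barr classes that do not come from Quillen cohomology.

\begin{lemma}\label{lambda}
Let $K=\ZZ$, $k\geq1$ and $t=2pk+1+\epsilon$. A Harrison $2k$-cochain $s$ with
values in $\Phi^\epsilon_pM$ determines a class $\lambda(s)\in\Barr^t(A;M)$
whose image under the edge map to $E_2^{0,t}$ is
\[
\pm\delta s\in Z^{2k+1}(A;\Phi_p^\epsilon M)\subset E_2^{0,t}\,.
\]
So $\rho^t$ is not surjective if some such $s$ has $\delta s\neq0$.
\end{lemma}
\begin{proof}
Since $\CB(A)$ consists of projective modules, \eqref{ses} gives a connecting
map of hyper-Ext groups $\Ext_A^{t-1}(T,M)\to\Barr^t(A;M)$. The complex $T$ has
zero differential, so by Lemmas \ref{T} and \ref{ext} the source has a summand
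\[
\Ext^\epsilon_A(F_p\CH_{2k}(A),M)=\Hom_A(\CH_{2k}(A),\Phi^\epsilon_pM)\,.
\]
(Lemma \ref{ext} applies because $\CH_{2k}(A)$ is the tensor product of $A$ with
an abelian group.) Let $\lambda$ be the restriction to this summand. It is
natural in $A$, and the edge map is pullback to $P_0$, so we may compute in a
polynomial algebra. There the connecting map is $\Ext^\epsilon(\partial,M)$ up
to sign, and the formula follows from $\partial\theta_p=\gamma_pd$. Finally,
the edge map vanishes on the image of $\rho^t$.
\end{proof}

\section{Commutative monoids}

Let $X$ be a commutative monoid and $M$ a Beck module over it. Take $K=\ZZ$,
and abbreviate $\Barr^n(\wZZ X;M)$ to $\Barr^n(X;M)$, and likewise for Harrison
cohomology. A Hochschild $n$-cochain is now a function $s$ on $X^n$ with
$s(x_1,\ldots,x_n)\in M_{x_1+\cdots+x_n}$. The Barr cochains are Grillet's
symmetric cochains in the dimensions where he defined them \cite[\S9]{akm}.
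Composing with the isomorphism of Theorem \ref{akm}, we get natural maps
\[
\rho^n:HQ^{n-1}_{CM}(X;M)\to\Barr^n(X;M)\,,\qquad n\geq1\,.
\]
We can now prove our main result.

\begin{theorem}\label{main}
Let $X$ be any commutative monoid and $M$ any Beck module over it.

\noindent{\bf(a)} The kernel and cokernel of $\rho^n$ are killed by $\kappa_n$.

\noindent{\bf(b)} The maps $\rho^1,\ldots,\rho^n$ are all isomorphisms if and
only if, for every prime $p$ and every $x\neq0$ in $X$, multiplication by $p$ on
$M_{px}$ is injective when $2p+1\leq n$ and surjective when $2p+2\leq n$.

\noindent{\bf(c)} If $p$ is not injective on $M_{px}$ for some $x\neq0$, then
$\rho^{2pk+1}$ fails to be surjective for every $k\geq1$. If $p$ is not
surjective on $M_{px}$ for some $x\neq0$, the same is true of $\rho^{2pk+2}$.

In particular, $\rho$ is an isomorphism in all dimensions exactly when each
prime $p$ acts bijectively on $M_{px}$ for all $x\neq0$.
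\end{theorem}
\begin{proof}
Part (a) is a case of Theorem \ref{bound}.

For (c), let $\nu$ be a nonzero element of $(\Phi_p^\epsilon M)_x$, with
$x\neq0$. Order the set $X$ so that $0<x$. Among the rearrangements of the word
$(0,\ldots,0,x)$ of length $2k$, this word is the only Lyndon word, and none has
the form $ll$. By Lemma \ref{lyndon} there is a Barr $2k$-cochain $s$, supported
on these rearrangements, with $s(0,\ldots,0,x)=\nu$. Of the $2k+2$ terms in
$\delta s(0,\ldots,0,x)$, the first $2k+1$ are $\nu$ with alternating signs, and
the last is $-x_*s(0,\ldots,0)=0$. So $\delta s\neq0$, and Lemma \ref{lambda}
applies. Taking $k=1$ gives the necessity in (b).

Now assume the condition in (b). It is enough to find a resolution for which
$E_1^{q,t}=0$ when $2\leq t\leq n$. By Corollary \ref{polycoh}, such a group is a
sum of groups $Z^i(P_q;N)$ with $i\geq3$, $N=\Phi^\epsilon_pM$ and
$2p+1+\epsilon\leq n$. The condition says that $N$ is concentrated in weight $0$.

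If $X$ has an invertible element $x\neq0$, then $N_0\cong N_x=0$ and any
resolution will do. Otherwise $X\setminus\{0\}$ is a semigroup. Take its cotriple
resolution by free commutative semigroups, adjoin $0$, and form monoid rings,
graded by $X$. The result is a simplicial polynomial algebra whose sets of
generators are preserved by the degeneracies. In each weight it is the free
abelian group on a contractible simplicial set. So it is a resolution
$P_\bullet$ of $\wZZ X$, and $(P_q)_0=\ZZ$. A word has weight $0$ only if all its
letters do, so the Barr $i$-cochains of $P_q$ with values in $N$ form the group
$\Hom(\oCB_i(\ZZ),N_0)$. But $\oCB_i(\ZZ)=0$ for $i\geq3$, by Lemma \ref{lyndon}
for an alphabet of one letter.
\end{proof}

For example, if $M$ is supported on elements that are not of the form $px$ for
any prime $p$, then symmetric cochains compute Quillen cohomology in every
dimension, whatever torsion $M$ may have. For constant coefficients $\ZZ$ and any
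nontrivial $X$, the map $\rho^n$ is an isomorphism for $n\leq5$ and not for $n=6$.

\begin{remark}{\em
The cochain used in (c) takes a nonzero value on a word containing $0$, so that
argument depends on the convention of \cite{akm} that cochains are not
normalized. As for (a), the next section shows that every prime factor of
$\kappa_n$ is needed. We do not claim that the multiplicities are the least
possible.
}\end{remark}

\section{Examples in every dimension}

Fix a prime $p$. Theorem \ref{main}(c) accounts for the dimensions congruent to
$1$ or $2$ modulo $2p$. By Corollary \ref{polycoh}, free monoids show no
$p$-primary discrepancy in any other dimension. Nevertheless there always is one.

\begin{theorem}\label{sharp}
Consider pairs $(X,M)$ in which $X$ is a finitely generated commutative monoid
and $M$ is a Beck module of $\FF_p$-vector spaces.

\noindent{\bf(a)} For every $n>2p$ there is a pair for which exactly one of
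$HQ^{n-1}_{CM}(X;M)$ and $\Barr^n(X;M)$ is zero.

\noindent{\bf(b)} For every $n\geq2p$ there is a pair for which
$HQ^{n-1}_{CM}(X;M)\to\Harr^n(X;M)$ is not an isomorphism.
\end{theorem}

We begin with a graded ring. For $y\in\NN^j$, let $\FF_p(y)$ denote the module
consisting of $\FF_p$ in weight $y$. Put $\bone=(1,\ldots,1)$.

\begin{lemma}\label{squarezero}
Let $n\geq2p+3$ and $j=n-2p+1$. Give
$A=\ZZ[v_1,\ldots,v_j]/(v_1,\ldots,v_j)^2$ its usual grading by $\NN^j$, and let
$M=\FF_p(p\bone)$. Then $\Barr^n(A;M)=0$ and $HQ^{n-1}(A;M)\neq0$.
\end{lemma}
\begin{proof}
A word in $1,v_1,\ldots,v_j$ of weight $p\bone$ has length at least $pj$. Since
$j\geq4$, we have $pj-n=(p-1)j-2p+1>0$. So there are no nonzero cochains in
dimensions up to $n$, and $\Barr^{n-1}(A;M)=\Barr^n(A;M)=0$.

Let $N=\FF_p(\bone)$. Then $\Phi^\epsilon_pM=N$, the twists of $M$ at other
primes vanish, and all the twists of $N$ vanish. There are no nonzero cochains
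with values in $N$ below dimension $j$. In dimension $j$ there are nonzero Barr
cochains, by Lemma \ref{lyndon}. They are all cocycles: a word of length $j+1$
and weight $\bone$ has one letter $1$, the two faces that absorb this letter
cancel, and the other faces contribute zero. By Lemma \ref{rows}, the group
$H^q(Z^i(P_\bullet;N))$ is therefore zero if $q+i<j$ and nonzero if $q+i=j$.

In the spectral sequence for $M$, the rows above the first that can be nonzero
are
\[
E_2^{q,2pk+1+\epsilon}=H^q(Z^{2k+1}(P_\bullet;N))\,,\qquad k\geq1\,.
\]
Such a group vanishes if its total dimension is less than $j+2k(p-1)$. So these
rows vanish in total dimensions below $j+2p-2=n-1$. The group
$E_2^{j-3,2p+1}$ has total dimension $n-1$ and is nonzero, and no differential
can hit it. Since $\Barr^{n-1}(A;M)=0$, it must support a differential. The only
possible target is $E_2^{n-1,1}=HQ^{n-1}(A;M)$.
\end{proof}

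\begin{proof}[Proof of Theorem \ref{sharp}]
{\em Free monoids.} Let $X=\NN$ with constant coefficients $\FF_p$. Then
$HQ^{n-1}_{CM}(X;M)=0$ for $n\geq2$. Theorem \ref{main}(c) gives (a) for
$n\equiv1,2\pmod{2p}$, and by \eqref{harr-barr} it gives (b) for $n=2p+2$. The
case $n=2p$ of (b) is Barr's example \cite{barr}.

{\em Dimensions $n\geq2p+3$.} Keep the notation of Lemma \ref{squarezero} and its
proof. Let $X$ be generated by $v_1,\ldots,v_j$ and $e$, with relations
\[
2e=e\,,\qquad v_i+v_{i'}+e=v_i+v_{i'}\quad(1\leq i\leq i'\leq j)\,.
\]
Let $\alpha:X\to\NN^j$ send $e$ to $0$ and the $v_i$ to the standard generators.
Then
\[
A'=\alpha_*\wZZ X\cong A\times\ZZ[v_1,\ldots,v_j]\,.
\]
Regard $M$ and $N$ as $A'$-modules through the projection to $A$. The cohomology
of $X$ with coefficients in $\alpha^*M$ is that of $A'$ with coefficients in $M$.

The projection $A'\to A$ is localization at the idempotent $1-e$. The cotangent
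complex commutes with localization \cite{quillen}, so the projection induces
isomorphisms on $HQ^*(-;M)$ and $HQ^*(-;N)$. Thus $HQ^{n-1}(A';M)\neq0$, and
$\rho^n$ vanishes on this group, since it factors through $\Barr^n(A;M)=0$. This
proves (b).

For (a) we may assume that $n\not\equiv1,2\pmod{2p}$, and we show that
$\Barr^n(A';M)=0$. By Lemma \ref{rows}, the map from the spectral sequence of
$A$ to that of $A'$ is bijective on $E_2^{q,t}$ for $q\geq1$, and injective for
$q=0$. Form the mapping cone of the map of double complexes, in the direction of
$q$. Its $E_2$-term is then concentrated in the column $q=0$ and the rows
$t\equiv1,2\pmod{2p}$. So the cone has no cohomology in dimension $n$, and
$0=\Barr^n(A;M)\to\Barr^n(A';M)$ is onto.

{\em Harrison cohomology in dimension $2p+1$.} Let $X$ be generated by $v,e,f$,
with relations $2e=v+e=e$ and $2f=v+f=f$. It is the disjoint union of $\NN v$ and
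$\{e,f,e+f\}$. Now let $A=\wZZ X$, and write its product multiplicatively.
Without its grading $A$ is the smooth ring $\ZZ[v]\times\ZZ^3$. So $HQ_q(A)=0$
for $q>0$, and $HQ^q(A;M)=\Ext^q_A(\Omega,M)$, where $\Omega=\Omega_{A/\ZZ}$.
Derivations kill idempotents, so $\Omega$ is generated by $dv$ with relations
$e\,dv=f\,dv=0$. If $L$ is the free module on a generator of weight $v$, we get
an exact sequence
\[
0\to efL\to eL\oplus fL\to L\to\Omega\to0\,.
\]
For each of the three nonzero idempotents $g\in X$ we have
$\Hom_A(gL,M)=\{\mu\in M_g:g_*\mu=\mu\}$, which is exact in $M$. So this is a
projective resolution.

Let $M$ be $\FF_p$ in weight $e+f$, with all of $X$ acting as the identity, and
zero in other weights. Then $HQ^q(A;M)$ is $\FF_p$ for $q=2$ and zero otherwise,
and $\Phi^0_pM=M$. Proposition \ref{fiveterm} gives
$\Barr^{2p+1}(A;M)=Z^3(A;M)$. By Lemma \ref{lambda}, the image of
$\Hom_A(T_{2p},M)$ in this group consists of the coboundaries. So by
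\eqref{harr-barr} and Theorem \ref{bound},
\[
\Harr^{2p+1}(A;M)=\Barr^3(A;M)=HQ^2(A;M)=\FF_p\,,
\]
while $HQ^{2p}(A;M)=0$.
\end{proof}

\begin{corollary}
Let $R$ be a ring and $n\geq1$. The map $\rho^n$ is an isomorphism for all
commutative monoids and all Beck modules of $R$-modules if and only if
$\lfloor(n-1)/2\rfloor!$ is invertible in $R$. For Harrison cohomology the same
holds with $\lfloor n/2\rfloor!$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{bound}. If $p$ is not invertible in $R$, then each
Beck module $M$ in Theorem \ref{sharp} is a summand of $M\tensor R/p$.
\end{proof}

\section{Grillet's symmetry conditions}

For $n\leq4$, Theorem \ref{main} recovers Grillet's isomorphisms
$HQ^{n-1}_{CM}(X;M)\cong\Barr^n(X;M)$. It also shows that the corresponding
statements for $n=5$ and $n=6$ are both false, already for $X=\NN$. In dimension
5 one additional identity repairs the statement.

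\begin{theorem}\label{five}
For any commutative monoid $X$ and Beck module $M$, the group $HQ^4_{CM}(X;M)$ is
naturally isomorphic to the group of Barr $5$-cocycles $s$ that satisfy
\begin{multline*}
a_*s(c,b,a,b,c)-s(c,a+b,a,b,c)+s(b+c,a,a,b,c)-c_*s(b,a,a,b,c)\\
+2\,a_*s(a,b,c,b,c)-s(a+a,b,c,b,c)=0
\end{multline*}
for all $a,b,c\in X$, modulo the coboundaries of Barr $4$-cochains.
\end{theorem}
\begin{proof}
By Proposition \ref{fiveterm}, $HQ^4_{CM}(X;M)$ is the kernel of $\theta_2^*$.
By naturality it is enough to find a cycle representing $\theta_2(w)$ for
$w=[a|b|c]$ in the Hochschild complex of $P=\ZZ[a,b,c]$. Any $5$-chain $u$ with
$du=\gamma_2(dw)$ will do.

Write $*$ for the shuffle product, extend concatenation $P$-linearly, and put
$\langle x,y\rangle=d[x|y]=x[y]-[xy]+y[x]$. Then
\[
d[a_1|\cdots|a_n]=
\sum_i(-1)^{i-1}[a_1|\cdots|\langle a_i,a_{i+1}\rangle|\cdots|a_n]\,.
\]
Let $w'=[b|c]$. Sorting shuffles by their first letter, we find
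$w'*w=[b|[c]*w]+2[a|b|c|b|c]$, and then
\begin{align*}
d[a|w'*w]&=[\langle a,b\rangle|[c]*w]+2[\langle a,a\rangle|b|c|b|c]
-[a|dw'*w]-[a|w'*dw]\,,\\
dw*w&=[\langle a,b\rangle|[c]*w]-[a|dw'*w]+[a|w'*dw]\,.
\end{align*}
The sum of these is $2u$, where
\[
u=[\langle a,b\rangle|[c]*w]-[a|dw'*w]+[\langle a,a\rangle|b|c|b|c]\,.
\]
So $2\,du=dw*dw$, and $du=\gamma_2(dw)$. For $1$-chains $x$ and $y$ we have
$y*[x|w]=[y|x|w]-[x|y*w]$. So modulo shuffle products $u$ is equal to
\begin{align*}
&[c|\langle a,b\rangle|w]-[\langle b,c\rangle|a|w]+[\langle a,a\rangle|b|c|b|c]\\
&\qquad=a[c|b|w]-[c|ab|w]+[bc|a|w]-c[b|a|w]+2a[a|b|c|b|c]-[a^2|b|c|b|c]\,.
\end{align*}
The value of $s$ on this chain is the left side of the stated identity.
\end{proof}

This identity uses the addition in $X$. One might hope to avoid that by choosing
the symmetry conditions differently, perhaps in lower dimensions as well. We
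end by showing that this cannot be done.

By a {\em symmetry condition} in dimension $i$ we mean an integral linear
combination of words of length $i$ in some variables, the words being
rearrangements of one another. A variable may be repeated. An {\em instance} of
the condition is the result of substituting elements of $X$ for the variables,
and a cochain satisfies the condition if it vanishes on all instances. Barr's
conditions are the shuffle products of nonempty words and the divided powers
$\gamma_k$, $k\geq2$, of words of positive even length.

\begin{theorem}\label{nogo}
Suppose given a set of symmetry conditions in each dimension $1\leq i\leq n$, and
call a cochain admissible if it satisfies them. Assume that for every finitely
generated free commutative monoid $X$ and every Beck module $M$:

\noindent{\bf(1)} for $1\leq i<n$, coboundaries of admissible $i$-cochains are
admissible;

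\noindent{\bf(2)} for $1\leq i\leq n$, the group of admissible $i$-cocycles,
modulo coboundaries of admissible cochains, is isomorphic to
$HQ^{i-1}_{CM}(X;M)$.

\noindent
Then the admissible cochains are exactly the Barr cochains, and $n\leq4$.
\end{theorem}
\begin{proof}
We show by induction on $i$ that the conditions in dimension $i$ are equivalent
to Barr's. A nonzero condition in dimension 1 would leave no nonzero admissible
$1$-cochains with constant coefficients $\ZZ$, whereas $HQ^0_{CM}(\NN;\ZZ)=\ZZ$.
So let $i\geq2$.

Let $X$ be free on a finite set $S$, and let $y\in X$ be a sum of $i$
generators. Let $Q$ be the free abelian group on the words in $S$ with sum $y$.
Let $R$ and $R'$ be the subgroups of $Q$ spanned by those instances of the given
conditions, and of Barr's conditions, that lie in $Q$. Every condition is itself
an element of some such $Q$, so it suffices to prove that $R=R'$.

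If $M$ consists of an abelian group $L$ in weight $y$, a cochain is a
homomorphism from the weight $y$ part of $B_S$ to $L$. In dimension $i$, let
$\pi$ be the projection of that part onto $Q$ which kills the words containing
$0\in X$. It fixes or kills each instance of a symmetry condition. It also kills
boundaries, since a word of length $i+1$ and weight $y$ contains $0$, and the
words containing $0$ span a subcomplex.

Let $r\in R$. By induction and (1), every Barr $(i-1)$-cochain vanishes on $dr$.
So $r$ is a cycle in $G=\CB(B_S)$. The group $H_i(G)$ is torsion, by the remarks
following \eqref{split}. Hence a nonzero multiple of $r$ is the sum of a boundary
and a combination of instances of Barr's conditions. Applying $\pi$, we see that
this multiple lies in $R'$. But $Q/R'$ is torsion free, by Lemma \ref{lyndon}.
So $R\subset R'$.

Conversely, the composite of $\pi$ with $Q\to Q/R$ is an admissible cocycle with
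values in $L=Q/R$. Since $X$ is free, (2) shows that it is the coboundary of an
admissible cochain, which is a Barr cochain by induction. It is therefore a Barr
cochain itself, and $R'\subset R$.

If $n\geq5$, it would follow that
$\Barr^5(\NN;\FF_2)\cong HQ^4_{CM}(\NN;\FF_2)=0$. This contradicts Whitehouse's
example \cite{whitehouse}, or Theorem \ref{main}(c).
\end{proof}

The proof that $R\subset R'$ applies in every dimension. It shows that a symmetry
condition holds for the coboundaries of all Barr $(i-1)$-cochains exactly when it
follows from Barr's conditions in dimension $i$. So if symmetry conditions are
passed from each dimension to the next, in the manner studied in
\cite{grillet-22}, the complex that results is the Barr complex. Theorem
\ref{main} says when it computes Quillen cohomology.

\begin{thebibliography}{99}

\bibitem{akm} B. Agrawalla, N. Khlaif and H. Miller, The Andr\'e-Quillen
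cohomology of commutative monoids, Semigroup Forum 108 (2024), 275--299;
arXiv:2211.01536.

\bibitem{andre} M. Andr\'e, La $(2p+1)$-\`eme d\'eviation d'un anneau local,
Enseign. Math. (2) 23 (1977), 239--248.

\bibitem{barr} M. Barr, Harrison homology, Hochschild homology and triples,
J. Algebra 8 (1968), 314--323.

\bibitem{bruederle-kunz} S. Br\"uderle and E. Kunz, Divided powers and
Hochschild homology of complete intersections, Math. Ann. 299 (1994), 57--76.

\bibitem{cartan} H. Cartan, {\em Alg\`ebres d'Eilenberg-Mac Lane et homotopie},
S\'eminaire Henri Cartan 7, 1954--1955.

\bibitem{cmn} F. R. Cohen, J. C. Moore and J. A. Neisendorfer, Torsion in
homotopy groups, Ann. of Math. 109 (1979), 121--168.

\bibitem{fleury} P. J. Fleury, Splittings of Hochschild's complex for
commutative algebras, Proc. Amer. Math. Soc. 30 (1971), 405--411.

\bibitem{grillet-95} P. A. Grillet, Commutative semigroup cohomology,
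Comm. Algebra 23 (1995), 3573--3587.

\bibitem{grillet-97} P. A. Grillet, Cocycles in commutative semigroup
cohomology, Comm. Algebra 25 (1997), 3427--3462.

\bibitem{grillet-20} P. A. Grillet, Four-cocycles in commutative semigroup
cohomology, Semigroup Forum 100 (2020).

\bibitem{grillet-22} P. A. Grillet, The inheritance of symmetry conditions in
commutative semigroup cohomology, Semigroup Forum 104 (2022), 72--87.

\bibitem{gulliksen-levin} T. H. Gulliksen and G. Levin, {\em Homology of Local
Rings}, Queen's Papers in Pure and Applied Mathematics 20, 1969.

\bibitem{harrison} D. K. Harrison, Commutative algebras and cohomology,
Trans. Amer. Math. Soc. 104 (1962), 191--204.

\bibitem{kp} R. Kurdiani and T. Pirashvili, Functor homology and homology of
commutative monoids, Semigroup Forum 92 (2016), 102--120; arXiv:1407.7648.

\bibitem{quillen} D. Quillen, On the (co-)homology of commutative rings,
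Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{radford} D. E. Radford, A natural ring basis for the shuffle algebra
and an application to group schemes, J. Algebra 58 (1979), 432--454.

\bibitem{reutenauer} C. Reutenauer, {\em Free Lie Algebras}, Oxford University
Press, 1993.

\bibitem{whitehouse} S. Whitehouse, A counterexample to a conjecture of Barr,
Theory Appl. Categ. 2 (1996), 36--39.

\end{thebibliography}

\end{document}
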